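\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\boxicity}{boxicity}
\DeclareMathOperator{\cubicity}{cubicity}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gcd}{G^{\Box d}}
\newcommand{\restate}[1]{\medskip\noindent\textbf{Proof of #1}\par\smallskip\noindent\emph{Statement.} }

\title{Boxicity and Cubicity of Cartesian Powers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{boxicity} (\emph{cubicity}) at most $n$ if it is the intersection graph of a family of axis-parallel boxes (unit cubes) in $\R^n$. Chandran, Imrich, Mathew and Rajendraprasad proved that the $d$-th Cartesian power of a fixed graph with at least one edge has boxicity in $O(\log d/\log\log d)\cap\Omega(\log\log d)$ and cubicity in $\Theta(d/\log d)$. We give a short, explicit and self-contained proof, which uses neither poset dimension nor probability. Both upper bounds come from one small family of linear forms that separates all non-adjacent vertices on different levels of the hypercube. As a by-product, the cubicity of the $d$-dimensional hypercube is $(2+o(1))d/\log_2 d$.

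\vspace{1ex}\noindent\textbf{Keywords:} boxicity, cubicity, Cartesian product, hypercube, coin weighing.
\end{abstract}

\section{Introduction}

By an \emph{$n$-box} we mean a set $[l_1,r_1]\times\cdots\times[l_n,r_n]\subset\R^n$. It is an \emph{$n$-cube} if all its sides have length $1$. Graphs are finite and have no loops or multiple edges.

\begin{definition}[Boxicity, Cubicity]
For a graph $G$, $\boxicity(G)$ is the least $n$ for which the vertices can be assigned $n$-boxes so that two distinct vertices are adjacent exactly when their boxes meet. Allowing only $n$-cubes defines $\cubicity(G)$.
\end{definition}

Both parameters go back to Roberts \cite{Roberts}. We are concerned with their growth under the following operation.

\begin{definition}[Cartesian power]
The graph $\Gcd$ has vertex set $V(G)^d$. Two tuples are adjacent if they differ in just one position and their entries there are adjacent in $G$. For $G=K_2$ this is the \emph{hypercube} $K_2^d$, with vertex set $\{0,1\}^d$.
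\end{definition}

The main result of Chandran, Imrich, Mathew and Rajendraprasad \cite[Corollary~7]{CIMR} says that, for a fixed $G$ with an edge, $\boxicity(\Gcd)$ is in $O(\log d/\log\log d)\cap\Omega(\log\log d)$ and $\cubicity(\Gcd)$ is in $\Theta(d/\log d)$. Their proof, the only one we know of, passes from $\Gcd$ to Hamming graphs, and from there to hypercubes by a random ``double distinguishing'' family of sets. For boxicity, it then splits the levels of the hypercube modulo $3$, converts boxicity into poset dimension \cite{ABC}, and applies Kostochka's theorem on the Boolean lattice \cite{Kostochka}. For cubicity, it quotes a separate probabilistic construction \cite{CS}. The lower bounds are quoted from \cite{CMO,CMS}.

In this note we prove all four bounds from the definitions. The simplification comes from sorting the non-adjacent pairs of the hypercube by whether they lie on the same level.
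\begin{itemize}
\item Pairs on \emph{different} levels can all be separated in $O(\log d/\log\log d)$ dimensions, even with unit intervals. A single formula does this for all levels at once, and it serves both parameters.
\item Pairs on the \emph{same} level need two further dimensions if boxes are allowed. For cubes they need $O(d/\log d)$, by a short matrix recursion.
\end{itemize}
A general $G$ is reduced to the hypercube in one step.

Section~\ref{secResults} states the results and says where the ideas come from. The complete proofs are in the appendices.

\subsection{Notational note}
Logarithms are binary unless written $\ln$, and $[n]=\{1,\ldots,n\}$. A \emph{non-edge} is a pair of distinct non-adjacent vertices. For $z\in\R^d$ we put $h(z)=\sum_i z_i$, and we call $h(x)$ the \emph{level} of a vertex $x$ of $K_2^d$. The unit vectors are $e_1,\ldots,e_d$, and $\mathbf 1$ is the all-ones vector.

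\section{Our Results}\label{secResults}

\subsection{Reduction to hypercubes}

The first theorem is a coarser form of Theorems 4 and 6 of \cite{CIMR}. It borrows their two devices: collapsing $V(G)$ to two symbols, and summing a function over the coordinates. Since $G$ is fixed, the collapses need not be chosen economically, so Hamming graphs and double distinguishing families drop out.

\begin{theorem}\label{thmReduction}
If $G$ has $q$ vertices and at least one edge, then
\[
\boxicity(K_2^d)\le\boxicity(\Gcd)\le q^2\boxicity(K_2^d)+q,
\]
and the same holds for cubicity.
\end{theorem}

\subsection{Hypercubes}

Brightwell, Kierstead, Kostochka and Trotter \cite{BKKT} bounded the dimension of two consecutive levels of the Boolean lattice by $O(\log d)$, and Kostochka \cite{Kostochka} improved this to $O(\log d/\log\log d)$. Our treatment of different levels (Lemma~\ref{lemDifferent}) is a linear version of Kostochka's theorem. The underlying ideas of counting within blocks, breaking ties in both directions and nesting $k!$ blocks belong to that line of work. What we add is to encode them in a small positive vector $w$ and use the form $(\mathbf 1-w)\cdot x$. This produces unit intervals for the whole hypercube directly.

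For cubes, pairs on the same level lead to the coin-weighing problem of \cite{CM,ER,Lindstrom}. Lemma~\ref{lemSame} uses a known recursion for that problem, in the form given by Chang and Weldon \cite{CW}. The lower bound arguments are standard and are included for completeness. The one for boxicity is the Erd\H{o}s--Hajnal colouring argument for shift graphs (compare \cite{CMS,Spencer}). The one for cubicity is the volume argument of Chandran, Mannino and Oriolo \cite{CMO}.

\begin{theorem}\label{thmCube}
Let $d\ge2$, and let $k,m$ be positive integers with $k!\ge d$ and $(m+2)2^{m-1}\ge d$. Then
\[
\begin{array}{rcccl}
\frac12\log\log d&\le&\boxicity(K_2^d)&\le&2k+2,\quad\text{and}\\[3pt]
(d-1)/\log(d+1)&\le&\cubicity(K_2^d)&\le&2k+2^{m+1}.
\end{array}
\]
\end{theorem}

\subsection{Cartesian powers}

Together, the two theorems give the main result of \cite{CIMR} in full.

\begin{corollary}\label{corMain}
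For every fixed graph $G$ with at least one edge,
\begin{align*}
\boxicity(\Gcd)&\in O(\log d/\log\log d)\cap\Omega(\log\log d),\quad\text{and}\\
\cubicity(\Gcd)&\in\Theta(d/\log d).
\end{align*}
\end{corollary}

The gap between the two boxicity bounds remains, but the constants for hypercubes improve. Theorem~\ref{thmCube} gives $\boxicity(K_2^d)\le(2+o(1))\log d/\log\log d$, where \cite{CIMR} has the constant $12$. With an optimal weighing scheme, the same approach gives the leading constant for cubicity, which we have not seen stated before. This is the only result here whose proof quotes other theorems, and Corollary~\ref{corMain} does not depend on it.

\begin{theorem}\label{thmSharp}
$\cubicity(K_2^d)=(2+o(1))\,d/\log d$.
\end{theorem}

\appendix
\def\thesection{Appendix \Alph{section}}
\section{Preliminaries}
\def\thesection{\Alph{section}}

An \emph{axis} of a graph assigns a non-empty closed interval to each vertex so that adjacent vertices get intersecting intervals. It \emph{separates} two vertices if their intervals are disjoint. In a \emph{unit axis} every interval has the form $[f(x),f(x)+1]$. We therefore identify a unit axis with a real function $f$ that changes by at most $1$ along each edge. It separates $x$ and $y$ when $|f(x)-f(y)|>1$.

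Two boxes meet exactly when their projections meet in every coordinate. This gives the usual reformulation of the definitions, which we use throughout.

\begin{observation}
A graph has boxicity (cubicity) at most $n$ if and only if it has $n$ axes (unit axes) such that each non-edge is separated by at least one of them.
\end{observation}

\begin{observation}\label{obsLinear}
For $a\in[-1,1]^d$, the function $x\mapsto a\cdot x$ is a unit axis of $K_2^d$. It separates $x$ and $y$ when $|a\cdot(x-y)|>1$.
\end{observation}

\def\thesection{Appendix \Alph{section}}
\section{Proofs}
\def\thesection{\Alph{section}}

\subsection{Reduction to hypercubes}

\restate{Theorem \ref{thmReduction}}
If $G$ has $q$ vertices and at least one edge, then $\boxicity(K_2^d)\le\boxicity(\Gcd)\le q^2\boxicity(K_2^d)+q$, and the same holds for cubicity.

\begin{proof}
If $uv$ is an edge of $G$, then $\{u,v\}^d$ induces a copy of $K_2^d$. This gives the lower bounds. For the upper bounds we treat two kinds of non-edges $xy$.

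\emph{The tuples differ in at least two positions, say $i$ and $j$.} For each set $S$ of one or two vertices of $G$, define $\varphi_S:V(G)^d\to\{0,1\}^d$ by replacing the entries in $S$ by $1$ and all others by $0$. Adjacent vertices have equal or adjacent images, so composing a (unit) axis of $K_2^d$ with $\varphi_S$ gives a (unit) axis of $\Gcd$. Do this for every axis of an optimal representation of $K_2^d$ and each of the at most $q^2$ sets $S$.

Some $S$ contains exactly one vertex from each of $\{x_i,y_i\}$ and $\{x_j,y_j\}$: take a single common vertex if there is one, and $\{x_i,x_j\}$ otherwise. Then $\varphi_S(x)\varphi_S(y)$ is a non-edge of $K_2^d$, so one of these axes separates $x$ and $y$.

\emph{The tuples differ only in position $i$.} For $v\in V(G)$, let $g_v$ be $0$ at $v$, $1$ at the neighbours of $v$, and $2$ elsewhere. Each $g_v$ is a unit axis of $G$, so the $q$ functions $x\mapsto g_v(x_1)+\cdots+g_v(x_d)$ are unit axes of $\Gcd$. Since $x_iy_i$ is a non-edge of $G$, the function with $v=x_i$ differs by $2$ on $x$ and $y$.
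\end{proof}

\begin{remark}
The finer dependence on $G$ obtained in \cite{CIMR} fits into the same proof, though Corollary~\ref{corMain} does not need it. A random $S\subseteq V(G)$ splits two given pairs with probability at least $1/4$. As $q^4(3/4)^{10\log q}<1$, some $\lceil10\log q\rceil$ sets suffice. The functions $g_v$ can be replaced by the $\cubicity(G)$ unit axes of a cube representation of $G$.
\end{remark}

\subsection{Hypercubes}

\begin{lemma}[Different levels]\label{lemDifferent}
If $k!\ge d$, then $2k$ unit axes suffice to separate all non-edges $xy$ of $K_2^d$ with $h(x)\ne h(y)$.
\end{lemma}

\begin{proof}
Choose distinct permutations $\sigma_1,\ldots,\sigma_d$ of $[k]$, written as words, and let $p_i(j)\in[k]$ be the position of the letter $j$ in $\sigma_i$. Put $\varepsilon=8^{-d}$, so that $2d\varepsilon<2^{-d}$. For each letter $j\in[k]$ and each sign $s=\pm1$, define $w\in\R^d$ by
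\[
w_i=\varepsilon^{\,p_i(j)}\,(1+s\,2^{-i}).
\]
Since $0<w_i<2\varepsilon<1$, the $2k$ vectors $a=\mathbf 1-w$ give unit axes by Observation~\ref{obsLinear}.

Let $xy$ be a non-edge with $h(x)>h(y)$, and put $z=x-y\in\{0,\pm1\}^d$. Then
\[
a\cdot z=h(z)-w\cdot z\qquad\text{and}\qquad|w\cdot z|<2d\varepsilon<1 .
\]
If $h(z)\ge2$, each of our axes separates $x$ and $y$. So assume $h(z)=1$. It is enough to find $j$ and $s$ with $w\cdot z<0$.

The set $D=\{i:z_i\ne0\}$ has at least two elements. Let $p$ be the first position at which the words $\sigma_i$, $i\in D$, do not all agree. The letter in position $p$ divides $D$ into at least two non-empty classes. The sums of $z$ over these classes are integers with total $1$, so some class $C$ has
\[
\sum_{i\in C}z_i\le0 .
\]
Let $j$ be the letter of this class. A permutation repeats no letter, so $j$ does not occur in the common prefix of length $p-1$. Hence $p_i(j)=p$ for $i\in C$, and $p_i(j)>p$ for $i\in D\setminus C$.

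The number $\sum_{i\in C}z_i2^{-i}$ is an integer multiple of $2^{-d}$. It is non-zero because its first term outweighs all the others together. Let $s$ have the opposite sign. Then
\[
\varepsilon^{-p}\,w\cdot z\;\le\;\sum_{i\in C}z_i+s\sum_{i\in C}z_i2^{-i}+2d\varepsilon\;\le\;0-2^{-d}+2d\varepsilon\;<\;0 .\qedhere
\]
\end{proof}

\begin{lemma}[Same level]\label{lemSame}
Two axes suffice to separate all non-edges $xy$ of $K_2^d$ with $h(x)=h(y)$. If $(m+2)2^{m-1}\ge d$, then so do $2^{m+1}$ unit axes.
\end{lemma}

\begin{proof}
Give the vertices on even levels pairwise disjoint intervals, and give all other vertices one interval containing these. This is an axis, because every edge joins an even level to an odd one. Exchanging even and odd gives the second axis and proves the first claim.

For the second claim, define matrices with entries in $\{0,\pm1\}$ by
\[
M_0=(1),\qquad M_{t+1}=\begin{pmatrix}M_t&M_t&I\\ M_t&-M_t&0\end{pmatrix}.
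\]
By induction, $M_t$ has $2^t$ rows and $(t+2)2^{t-1}$ columns. Also by induction, its kernel contains no non-zero $\{0,\pm1\}$-vector. Indeed, if $(u,v,w)$ is a $\{0,\pm1\}$-vector in the kernel of $M_{t+1}$, then $M_tu=M_tv$ and $w=-2M_tu$. The entries of $w$ are thus even, so $w=0$. Hence $M_tu=M_tv=0$, and so $u=v=0$.

Keep the first $d$ columns of $M_m$. Each row is the average of two $\pm1$-vectors, obtained by replacing all its zeros by $1$ or all by $-1$. Take the unit axes given by these $2^{m+1}$ vectors. If $z=x-y\ne0$, then some row is not orthogonal to $z$, so $a\cdot z\ne0$ for one of our vectors $a$. If moreover $h(z)=0$, then $a\cdot z\equiv h(z)\equiv0\pmod2$. Hence $|a\cdot z|\ge2$.
\end{proof}

\restate{Theorem \ref{thmCube}}
If $d\ge2$, $k!\ge d$ and $(m+2)2^{m-1}\ge d$, then $\frac12\log\log d\le\boxicity(K_2^d)\le2k+2$ and $(d-1)/\log(d+1)\le\cubicity(K_2^d)\le2k+2^{m+1}$.

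\begin{proof}
The axes of Lemmas \ref{lemDifferent} and \ref{lemSame} together separate all non-edges. This gives both upper bounds.

Consider a representation of $K_2^d$ by $n$-boxes, each described by its $2n$ endpoints. For $i<j$, let $c(i,j)\in\{0,1\}^{2n}$ record which endpoints of the box of $e_i$ are at most the corresponding endpoints of the box of $e_j$. Suppose that $c(i,j)=c(j,l)$ for some $i<j<l$. Then each endpoint for $e_j$ lies weakly between the corresponding ones for $e_i$ and $e_l$. So any box that meets the boxes of $e_i$ and $e_l$ also meets that of $e_j$. The box of $e_i+e_l$ contradicts this.

It follows that the $d$ sets $C_j=\{c(i,j):i<j\}$ are distinct, since $c(j,l)\in C_l\setminus C_j$ whenever $j<l$. They are subsets of a set of size $4^n$, so $d\le2^{4^n}$, that is, $n\ge\frac12\log\log d$.

Finally, let $f_1,\ldots,f_n$ be unit axes that separate all non-edges. Since $K_2^d$ has diameter $d$, each $\lfloor f_i\rfloor$ takes at most $d+1$ values. The $2^{d-1}$ vertices on even levels are pairwise non-adjacent, so their vectors $(\lfloor f_1\rfloor,\ldots,\lfloor f_n\rfloor)$ are distinct. Hence $(d+1)^n\ge2^{d-1}$.
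\end{proof}

\subsection{Cartesian powers}

\restate{Corollary \ref{corMain}}
For a fixed $G$ with at least one edge, $\boxicity(\Gcd)$ is in $O(\log d/\log\log d)\cap\Omega(\log\log d)$ and $\cubicity(\Gcd)$ is in $\Theta(d/\log d)$.

\begin{proof}
By Theorem~\ref{thmReduction} we may assume $G=K_2$. Apply Theorem~\ref{thmCube} with $k$ and $m$ as small as possible. From $(k-1)!<d\le k!$ and $\log k!=(1+o(1))k\log k$ we get $k=(1+o(1))\log d/\log\log d$. From $(m+1)2^{m-2}<d\le(m+2)2^{m-1}\le4^m$ we get $2^{m+1}<8d/(m+1)<16d/\log d$.
\end{proof}

This completes the proof of the main result. Only the by-product remains.

\restate{Theorem \ref{thmSharp}}
$\cubicity(K_2^d)=(2+o(1))\,d/\log d$.

\begin{proof}
Lindstr\"om \cite{Lindstrom} and Cantor and Mills \cite{CM} constructed $0/1$ matrices $M$ with $d$ columns and $(2+o(1))d/\log d$ rows such that $x\mapsto Mx$ is injective on $\{0,1\}^d$. For each row $r$ take $a=\mathbf 1-2r$. If $x\ne y$ lie on the same level, then $|a\cdot(x-y)|=2|r\cdot(x-y)|\ge2$ for some row. Adding the axes of Lemma~\ref{lemDifferent} gives the upper bound.

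For the lower bound we follow the argument of Erd\H{o}s and R\'enyi \cite{ER} for weighings. Let $d$ be large, and let $f_1,\ldots,f_n$ be an optimal family of unit axes, so that $n\le d$. McDiarmid's inequality \cite{McDiarmid} states that if $f$ changes by at most $1$ along each edge of $K_2^d$, then $f$ differs from its mean by $t$ or more on at most a fraction $2e^{-2t^2/d}$ of the vertices. Take $t=\sqrt{d\ln d}$. Then every $f_i$ is within $t$ of its mean on all but a fraction $2n/d^2\le1/4$ of the vertices, and hence on at least $2^{d-2}$ vertices of even level. Counting the vectors $(\lfloor f_1\rfloor,\ldots,\lfloor f_n\rfloor)$ as before gives $(2t+2)^n\ge2^{d-2}$. Thus $n\ge(2-o(1))d/\log d$.
\end{proof}

\end{document}
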